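\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\real}{Re}
\newcommand{\A}{\mathrm{A}}
\newcommand{\GC}{\mathbb{C}}
\newcommand{\GR}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Spiral anchoring near several inhomogeneities:\\ a contraction approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rotating spiral wave can be trapped by a defect of the medium that carries it.
LeBlanc and Wulff explained this, for a single defect, by the breaking of
translation symmetry. Boily, LeBlanc and Matsui showed that with $n$ defects the
phenomenon survives in a wedge about each coordinate axis of parameter space, at
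a center which is generically not the defect itself.

We give a simpler proof of the latter theorem. After one explicit affine
substitution, the distance between nearby solutions is monotone in time, so that
existence, uniqueness and stability all follow from the contraction principle.
The proof needs no expansion of the period map, no implicit function theorem, no
eigenvalue computation and no averaging theorem. It also yields the displacement
of the center to first order, and with it an explicit genericity condition.
\end{abstract}

\section{Introduction}

Spiral waves in excitable media respond to small defects near their core. A
drifting spiral may settle on such a defect or be pushed away from it, as has
been seen in heart muscle \cite{Detal} and in models of the
Belousov--Zhabotinsky reaction \cite{MPP}. The first behaviour is known as
\emph{anchoring}.

Symmetry accounts for this without reference to a particular model. Barkley
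\cite{B} traced the basic motions of a spiral to the Euclidean symmetry of a
homogeneous medium, and Sandstede, Scheel and Wulff \cite{SSW} justified the
reduction to ordinary differential equations on a center bundle. LeBlanc and
Wulff \cite{LW} proved that one small, circularly symmetric inhomogeneity
generically anchors or repels a rotating wave. Boily, LeBlanc and Matsui
\cite{BLM} then treated $n>1$ inhomogeneities, with sites $\xi_j$ and amplitudes
$\lambda_j$. Their main result \cite[theorem 3.6]{BLM} concerns a site $\xi_k$
whose anchoring coefficient $\alpha_k$ has non-zero real part. It states that,
for $\lambda$ in a wedge about the $\lambda_k$-axis,
\begin{enumerate}
\item[(A1)] there is a (locally) unique perturbed rotating wave;
\item[(A2)] its center is a center of anchoring if $\lambda_k\real\alpha_k<0$;
\item[(A3)] its center is generically different from $\xi_k$.
\end{enumerate}

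The proof in \cite{BLM} expands the time-$2\pi$ map in the parameters, divides
out $\lambda_k$, finds a fixed point with the implicit function theorem, and then
expands the moduli of the eigenvalues. Statement (A3) is inferred from the order
of magnitude of the displacement. Boily \cite{Bo} follows the same route for
anisotropic media. One could instead adapt Bogolyubov's second averaging theorem
\cite{BM}, keeping track of uniformity in the ratios $\lambda_j/\lambda_k$. That
theorem has proofs by contraction, due to Buic\u{a}, Llibre and Makarenkov
\cite{BuLM,M}, but they too begin by approximating the period map.

Our purpose is to prove (A1)--(A3) without any such approximation. In suitable
affine coordinates the vector field itself contracts distances, at every instant,
and a single inequality gives both (A1) and (A2). The ingredients are classical.
The substitution is the affine part of the first normalizing transformation of
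Poincar\'e and Krylov--Bogolyubov \cite{BM}. The passage from a contracting
vector field to an attracting periodic solution goes back at least to Demidovich
(see \cite{PPWN}) and is standard in contraction analysis \cite{LS,RBS}. Our
contribution is to observe that these two steps suffice. We quote no result from
the works above in the proofs.

The second section recalls the equations. In the third we prove (A1) and (A2),
and in the fourth we locate the center and prove (A3). The last section contains
two examples, which show that neither ``locally'' nor ``generically'' can be
omitted.

\section{The Center Bundle Equations}

The theorem of \cite{BLM} is a statement about the equation
\begin{equation}\label{cbe}
\dot p=e^{it}\Big[v+\sum_{j=1}^n\lambda_jH_j\big((p-\xi_j)e^{-it},\lambda\big)\Big],
\qquad p\in\GC,
\end{equation}
which is derived there from a semi-flow near a rotating wave. Here $p$ is the
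position of the spiral, $v\in\GC$ is a constant, and
$\lambda=(\lambda_1,\ldots,\lambda_n)$ lies in a neighbourhood $\mathcal U$ of
$0\in\GR^n$. In \cite{BLM} the functions $H_j$ are smooth and bounded, and are
written $H_j(w,\ov w,\lambda)$. We drop the second argument and assume less.

\begin{hyp}
The points $\xi_1,\ldots,\xi_n\in\GC$ are distinct, and each
$H_j:\GC\times\mathcal U\to\GC$ is of class $C^1$ in the real sense.
\end{hyp}

We keep the terminology of \cite{BLM}. Write
$[f]_\A=\frac1{2\pi}\int_0^{2\pi}f(t)\,dt$. A \emph{perturbed rotating wave} is a
$2\pi$-periodic solution $p$ of (\ref{cbe}), and $[p]_\A$ is its \emph{center}.
The center is \emph{anchoring} if both Floquet multipliers have modulus less than
$1$, and \emph{repelling} if both have modulus greater than $1$. With
$\partial_w,\partial_{\ov w}$ the Wirtinger derivatives, the \emph{anchoring
coefficients} are
\[
\alpha_j=\partial_wH_j(-iv,0),\qquad j=1,\ldots,n.
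\]

\section{Analysis of the Center Bundle Equations}

Fix an index $k$, and put $\eps=\lambda_k$, $\alpha=\alpha_k$ and
$a=\real\alpha$. We assume throughout that $a\neq0$. Define $h,\beta\in\GC$ by
\begin{equation}\label{taylor}
H_k(w-iv,0)=h+\alpha w+\beta\ov w+o(|w|),
\end{equation}
and pass to the rotating coordinate
\[
w=(p-\xi_k)e^{-it}+iv .
\]

\subsection{The Case $n=1$}

This case, settled in \cite{LW}, serves only as motivation. The equation for $w$
is autonomous, and to leading order it reads
\[
\dot w=-iw+\eps(h+\alpha w+\beta\ov w).
\]
The rotation $-iw$ preserves distances, and $\eps\alpha w$ contracts or expands
them according to the sign of $\eps a$. The terms $\eps h$ and $\eps\beta\ov w$
are as large as $\eps\alpha w$, but their only effect at this order is to shift
the circles of the rotation and deform them into ellipses. An affine map will
therefore remove them.

\subsection{The General Case}

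Write $\lambda_j=\eps\mu_j$ for $j\neq k$, and let $|\mu|=\max_j|\mu_j|$.
Equation (\ref{cbe}) becomes
\begin{equation}\label{weq}
\dot w=-iw+\eps K,\qquad
K=H_k(w-iv,\lambda)+\sum_{j\neq k}\mu_j
H_j\big(w-iv+(\xi_k-\xi_j)e^{-it},\lambda\big).
\end{equation}
Now set
\begin{equation}\label{sub}
u=w+i\eps\big(h+\tfrac12\beta\ov w\big).
\end{equation}
This real-affine map is invertible for small $\eps$, and is the identity for
$\eps=0$. Since
\[
\dot u=-iw+\eps K+\tfrac i2\eps\beta\big(i\ov w+\eps\ov K\big)
\quad\text{and}\quad
-iw=-iu-\eps\big(h+\tfrac12\beta\ov w\big),
\]
we have exactly
\begin{equation}\label{ueq}
\dot u=-iu+\eps G(t,u,\eps,\mu),\qquad
G=K-h-\beta\ov w+\tfrac i2\eps\beta\ov K .
\end{equation}
The function $G$ is $C^1$, and $2\pi$-periodic in $t$. At $(\eps,\mu)=0$ it
equals $H_k(u-iv,0)-h-\beta\ov u$, so by (\ref{taylor})
\begin{equation}\label{jet}
G(t,0,0,0)=0,\qquad D_uG(t,0,0,0)=\alpha ,
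\end{equation}
where $D_u$ is the real derivative and $\alpha$ acts by multiplication.
Statements (A1) and (A2) now follow.

\begin{thm}\label{main}
Let $\real\alpha_k\neq0$. For every sufficiently small $\rho>0$ there is a
$\delta>0$ such that, for all $\lambda$ in the wedge
\[
\mathcal W_k=\{\lambda\in\GR^n:\ 0<|\lambda_k|<\delta,\ \
|\lambda_j|<\delta|\lambda_k|\text{ for }j\neq k\},
\]
equation $(\ref{cbe})$ has exactly one perturbed rotating wave
$\mathcal S^k_\lambda$ with $|p(0)-\xi_k+iv|\leq\rho$. Its center is anchoring if
$\lambda_k\real\alpha_k<0$, and repelling if $\lambda_k\real\alpha_k>0$.
\end{thm}

\begin{proof}
By (\ref{jet}) and continuity, for every small $\rho$ there is a $\delta$ such
that
\begin{equation}\label{small}
\|D_uG-\alpha\|\leq\tfrac12|a|\quad\text{for }|u|\leq2\rho,
\qquad |G(t,0,\eps,\mu)|<\tfrac14|a|\rho,
\end{equation}
for all $t$ and all $|\eps|,|\mu|<\delta$. By (\ref{sub}) we may also require
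that $|u-w|\leq\rho/2$ whenever $|u|\leq\rho$ or $|w|\leq\rho$.

Suppose that $\eps a<0$. Let $F(t,u)$ be the right-hand side of (\ref{ueq}), and
put $\kappa=\frac12|\eps a|$. If $|u_1|,|u_2|\leq2\rho$ and $d=u_1-u_2$, then
$F(t,u_1)-F(t,u_2)$ differs from $(-i+\eps\alpha)d$ by at most $\kappa|d|$, by
the mean value inequality. As $\real(-i+\eps\alpha)=-2\kappa$,
\begin{equation}\label{key}
\real\Big(\ov d\,\big[F(t,u_1)-F(t,u_2)\big]\Big)\leq-\kappa|d|^2 .
\end{equation}
Take $u_2=0$ and use $|F(t,0)|<\kappa\rho/2$. This gives
$\real(\ov uF(t,u))<0$ for $\rho/2\leq|u|\leq2\rho$, so the closed discs of radii
$\rho/2$ and $2\rho$ about $0$ are forward invariant. Within them, (\ref{key})
says that the distance between two solutions decays at least as fast as
$e^{-\kappa t}$.

The time-$2\pi$ map $P$ is thus a contraction of each disc into itself, with
constant $e^{-2\pi\kappa}$. It has a fixed point in the small disc, and no other
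in the large one. The corresponding periodic solution has $|w|\leq\rho$ for all
$t$, while any solution with $|w(0)|=|p(0)-\xi_k+iv|\leq\rho$ starts in the large
disc. This proves existence and uniqueness. The Floquet multipliers are the
eigenvalues of $DP$ at the fixed point, and $\|DP\|\leq e^{-2\pi\kappa}<1$.

If $\eps a>0$, reverse time. The equation becomes
$\dot u=iu-\eps G(-t,u,\eps,\mu)$, and the same argument applies, since the sense
of rotation played no part in it. Time reversal preserves periodic solutions and
inverts their multipliers.
\end{proof}

\begin{rem}\label{facts}
We record three consequences of the proof.
\begin{enumerate}
\item[(a)] The wave satisfies $|u|\leq\rho/2$ for all $t$, and $\rho$ may be
arbitrarily small. By uniqueness, $u\to0$ uniformly in $t$ as $(\eps,\mu)\to0$.
\item[(b)] The wave depends continuously on $\lambda\in\mathcal W_k$, because the
contraction does and its constant is locally bounded away from $1$.
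\item[(c)] If $\mu=0$, then (\ref{weq}) is autonomous. By uniqueness the periodic
solution $w$ equals all of its time translates, so it is constant. Hence
$p=\xi_k+(w-iv)e^{it}$ is a rigid rotation with center $\xi_k$. This recovers the
anchored wave of \cite{LW}.
\end{enumerate}
\end{rem}

\section{Characterization of the Anchoring Center $(n>1)$}

Since $p=\xi_k+(w-iv)e^{it}$, the displacement of the center from the site is
\[
c(\eps,\mu)=[\mathcal S^k_\lambda]_\A-\xi_k=[e^{it}w]_\A .
\]
For $j\neq k$, put
\[
g_j(t)=H_j\big((\xi_k-\xi_j)e^{-it}-iv,\,0\big),\qquad m_j=[e^{it}g_j]_\A .
\]
Setting $\eps=0$ in (\ref{ueq}) shows that $g_j(t)=\partial_{\mu_j}G(t,0,0,0)$.
The number $m_j$ is the mean drift, per unit amplitude, that the $j$th
inhomogeneity imparts to a wave circling $\xi_k$. The next result balances these
drifts against the restoring term $\alpha_kc$. Force balances of this kind are
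familiar from the asymptotic theory of spiral drift \cite{BBB,BBS}.

\begin{prop}\label{shift}
As $(\eps,\mu,\mu')\to0$ with $\eps\neq0$,
\[
c(\eps,\mu')-c(\eps,\mu)=-\frac1{\alpha_k}\sum_{j\neq k}m_j(\mu_j'-\mu_j)
+o(|\mu'-\mu|).
\]
\end{prop}

\begin{proof}
Let $u,u'$ be the two periodic solutions, and put $d=u'-u$ and $s=\mu'-\mu$. By
remark \ref{facts}(a), (\ref{jet}) and the mean value inequality,
\begin{equation}\label{diff}
\eps^{-1}(\dot d+id)=\alpha d+\sum_{j\neq k}s_jg_j+o(|d|+|s|),
\end{equation}
where $o(x)/x\to0$ as $(\eps,\mu,\mu')\to0$, uniformly in $t$. At a time when
$|d|$ is largest we have $\real(\ov d\,\dot d)=0$. Multiplying (\ref{diff}) by
$\ov d$ and taking real parts there gives $|a||d|\leq O(|s|)+o(|d|+|s|)$. Hence
$\max|d|=O(|s|)$.

Now multiply (\ref{diff}) by $e^{it}$ and average. The left-hand side becomes the
derivative of the periodic function $\eps^{-1}e^{it}d$, and so
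\[
0=\alpha\,[e^{it}d]_\A+\sum_{j\neq k}m_js_j+o(|s|).
\]
Finally, $w'-w=d+O(|\eps d|)$ by (\ref{sub}), so that
$c(\eps,\mu')-c(\eps,\mu)=[e^{it}d]_\A+o(|s|)$.
\end{proof}

This gives (A3) in the following precise form.

\begin{thm}\label{generic}
Let $\real\alpha_k\neq0$, and suppose that $m_j\neq0$ for some $j\neq k$. If
$\delta$ is small enough, then $[\mathcal S^k_\lambda]_\A\neq\xi_k$ for all
$\lambda$ in an open dense subset of $\mathcal W_k$ of full measure. When $n=2$,
this holds for every $\lambda\in\mathcal W_k$ off the $\lambda_k$-axis. Moreover,
the condition $m_j\neq0$ holds for an open dense set of functions $H_j$, in the
uniform $C^r$ topology for any $r\geq0$.
\end{thm}

\begin{proof}
By proposition \ref{shift}, for small $\delta$ the center is an injective
function of $\lambda_j$ when the other amplitudes are fixed. Thus the set
$E=\{\lambda\in\mathcal W_k:c=0\}$ meets each line parallel to the
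$\lambda_j$-axis at most once. It is closed in $\mathcal W_k$ by remark
\ref{facts}(b), so it has measure zero by Fubini's theorem and is nowhere dense.
When $n=2$, the point of $E$ on each such line is the one with $\lambda_j=0$, by
remark \ref{facts}(c).

The number $m_j$ is a linear functional of $H_j$, continuous for the supremum
norm. It is not identically zero: a smooth function of compact support which
equals $w+iv$ on the circle $|w+iv|=|\xi_k-\xi_j|$ gives $m_j=\xi_k-\xi_j\neq0$.
The complement of its kernel is therefore open and dense.
\end{proof}

Theorems \ref{main} and \ref{generic} together contain theorem 3.6 of \cite{BLM}.

\begin{rem}
Since $c(\eps,0)=0$, proposition \ref{shift} also gives
\begin{equation}\label{formula}
[\mathcal S^k_\lambda]_\A=\xi_k-\frac1{\alpha_k}\sum_{j\neq k}
m_j\frac{\lambda_j}{\lambda_k}+o(|\mu|)\qquad\text{as }(\eps,\mu)\to0 .
\end{equation}
To first order, the displacement depends only on the ratios of the amplitudes. It
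tends to $0$ as $\lambda$ approaches the $\lambda_k$-axis, as was noted in
\cite[remark 3.5]{BLM}.
\end{rem}

\section{Examples}

\subsection{Inhomogeneities of Finite Range}

Suppose that every $H_j(w,\lambda)$ vanishes for $|w+iv|\geq R$. Then
$p=z-ive^{it}$ solves (\ref{cbe}) for each constant $z$ at distance at least $R$
from all the sites. Uniqueness can therefore only be local, as it is in
\cite{BLM}, where it comes from the implicit function theorem.

If in addition $|\xi_j-\xi_k|>R$ for all $j\neq k$, then (\ref{weq}) is
autonomous near $w=0$. The argument of remark \ref{facts}(c) shows that the
center is $\xi_k$ throughout a wedge. Some condition on the $H_j$ is thus needed
in theorem \ref{generic}.

\subsection{Linear Inhomogeneities}

Let $H_j(w,\lambda)=\alpha_j(w+iv)$ on a large disc. In terms of $z=p+ive^{it}$,
equation (\ref{cbe}) reads $\dot z=\sum_j\lambda_j\alpha_j(z-\xi_j)$ near the
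sites. For $\lambda\in\mathcal W_k$ the center is the weighted mean
\[
[\mathcal S^k_\lambda]_\A=\frac{\sum_j\lambda_j\alpha_j\xi_j}{\sum_j\lambda_j\alpha_j},
\]
which agrees with (\ref{formula}) because $m_j=\alpha_j(\xi_k-\xi_j)$.

Take $n=3$, $k=1$, all $\alpha_j=-1$ and $(\xi_1,\xi_2,\xi_3)=(0,1,-1)$. Then
$m_2$ and $m_3$ are non-zero, and the center is $\xi_1$ exactly when
$\lambda_2=\lambda_3$. The exceptional set in theorem \ref{generic} can therefore
be a hypersurface.

\end{document}
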